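\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hull}{\Omega^{\times}(\Lambda)}
\DeclareMathOperator{\covol}{covol}

\title[Sampling and interpolation in unimodular groups]{A variational approach to sampling and interpolation in unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Enstad and Raum that bounds the covolume of sets of sampling and of interpolation in unimodular groups. We add point masses to the norm of the reproducing kernel Hilbert space and show that the mean trace of its kernel does not change. Both bounds then follow from the extremal property of reproducing kernels. The argument uses no groupoids, transverse measures, frame operators or Riesz sequences. It also shows that the bound for interpolation requires no localization assumption.
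\end{abstract}

\maketitle

\section{Introduction}

This paper is about the principle that a set on which a space of functions can be stably sampled must be dense, while a set on which values can be freely prescribed must be sparse. For band-limited functions on Euclidean space the principle was made precise by Landau \cite{La67}, using Beurling's densities \cite{Be89}. It has since been extended to many reproducing kernel Hilbert spaces; see \cite{FGHKR17}.

The classical proofs count points in a large region and neglect its boundary. This is not possible in a non-amenable group such as $SL(2,\R)$. Enstad and Raum \cite{ER} overcame the problem by replacing densities with \emph{covolumes}, and obtained necessary conditions in every unimodular, locally compact, second-countable (lcsc) group. Our aim is a short and elementary proof of their theorem. We state it in its twisted form \cite[Theorem 3.13]{ER}; the choice $\sigma=1$ gives \cite[Theorem 1.1]{ER}.

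\begin{theorem}\label{thm:main}
Let $G$ be a unimodular lcsc group and $\sigma\colon G\times G\to\T$ a continuous $2$-cocycle with $\sigma(e,e)=1$. Let $\Hi\neq\{0\}$ be a Hilbert space of functions on $G$ with reproducing kernels $k_x$, $x\in G$. Consider the following conditions:
\begin{enumerate}[label=(\alph*)]
\item The norm of $\Hi$ is that of $L^2(G)$.
\item $\Hi$ is invariant under the operators $L_z$, $z\in G$, defined by $(L_zf)(zx)=\sigma(z,x)f(x)$.
\item There is a compact identity neighborhood $Q$ such that $\int_G\sup_{x\in yQ}|f(x)|^2\dd y<\infty$ for every $f\in\Hi$.
\end{enumerate}
Assume \textup{(a)} and \textup{(b)}, and let $\Lambda\subseteq G$.
\begin{enumerate}
\item Suppose that \textup{(c)} holds and that $\Lambda$ is a set of sampling, meaning that for some $A,B>0$,
\[ A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2,\qquad f\in\Hi. \]
Then $\Lambda$ is relatively separated and $\|k_e\|^2\covol_+(\Lambda)\le1$.
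\item Suppose that $\Lambda$ is a set of interpolation, meaning that each element of $\ell^2(\Lambda)$ is the restriction of a function in $\Hi$. Then $\Lambda$ is relatively separated and $\|k_e\|^2\covol_-(\Lambda)\ge1$.
\end{enumerate}
\end{theorem}

Part (ii) is slightly stronger than in \cite{ER}, where one needs either the localization condition (c) or the assumption that $(k_\lambda)_{\lambda\in\Lambda}$ is a Riesz sequence \cite[Remark 3.14]{ER}. The assumption $\Hi\ne\{0\}$ is implicit there.

\subsection{Covolumes}

We recall the definitions of \cite{ER}. A set $\Lambda$ is \emph{relatively separated} if $\sup_{y\in G}|\Lambda\cap yU|<\infty$ for some identity neighborhood $U$. Its \emph{punctured hull} $\hull$ consists of the nonempty Chabauty--Fell limits of left translates of $\Lambda$. For a $G$-invariant Borel probability measure $\mu$ on $\hull$, the number $\covol_\mu(\Lambda)$ is determined by
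\begin{equation}\label{eq:weil}
\int_{\hull}\sum_{x\in P}\varphi(x)\dd\mu(P)=\frac{1}{\covol_\mu(\Lambda)}\int_G\varphi(x)\dd x,\qquad\varphi\in C_c(G).
\end{equation}
Its existence is reproved in Section~\ref{subsec:transport}. The supremum and infimum of these numbers over all $\mu$ are $\covol_+(\Lambda)$ and $\covol_-(\Lambda)$, with $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\subsection{Relation to earlier proofs}

To our knowledge, the only earlier proof in this generality is the original one, which extends an argument for lattices from \cite{RV22}. It first transfers frame and Riesz bounds to the hull. It then constructs a projective representation of a groupoid on a measurable field of Hilbert spaces, shows that the frame operators intertwine it, and applies their inverse square roots to obtain Parseval frames or orthonormal sequences. These are integrated against a transverse measure. Other proofs of the density conditions for coherent systems appear in \cite{CV22,EV25,PV24}, and the last of these papers describes its proof as apparently the simplest available. All three use F{\o}lner sequences and are confined to amenable groups.

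\subsection{Proof techniques}

For $t>0$ and $P\subseteq G$, consider the extremal problem
\[ \kappa_P(x)=\max\Big\{|f(x)|^2: f\in\Hi,\ \|f\|^2+t\sum_{p\in P}|f(p)|^2\le1\Big\}. \]
Thus $\kappa_P$ is the diagonal of the reproducing kernel once a mass $t$ has been added to the Haar measure at each point of $P$. If $G$ is compact and $P$ is finite, then
\[ \int_G\kappa_P(x)\dd x+\sum_{x\in P}t\kappa_P(x)=\dim\Hi, \]
whatever $t$ and $P$ are. Theorem~\ref{thm:trace} says that in every unimodular group this identity holds on average and per unit volume, with $\|k_e\|^2$ on the right. Now let $t\to\infty$. In the sampling case the integral disappears, and each point contributes at most $1$ to the sum. In the interpolation case the integral is nonnegative, and the contribution of each point tends to $1$. This proves both parts of Theorem~\ref{thm:main}.

The gain is that no system of vectors has to be normalized or orthogonalized, and so no frame theory or functional calculus is needed. The hypotheses on $\Lambda$ enter through two estimates for the scalar function $\kappa_P$. Beyond standard properties of Haar measure and of the Chabauty--Fell topology, we use only basic Hilbert space theory, the open mapping theorem, and the theorems of Fubini and Fatou.

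Several ingredients are borrowed. Averaging over the hull is the idea of \cite{ER}. The role of their transverse measure formula is played by Lemma~\ref{lem:transport}, a case of the mass transport principle \cite{BS01,GL11}. Summing the product of a kernel and a dual function in two ways is familiar from \cite{NO12,FGHKR17}. The function $1/(t\kappa_P)$ is a regularized Christoffel function in the sense of \cite{PBV18}. The arguments for relative separation are standard, and the stability of sampling under limits of translates goes back to Beurling \cite{Be89}. Proposition~\ref{prop:sampling} contains a form of this stability with a cruder constant than \cite[Theorem 3.9]{ER}, which allows a quick proof. It is the only step that uses (c), and it fails without (c) by \cite{BV26}.

\subsection{Structure of the paper}

Section~\ref{sec:covolumes} treats the hull and the mass transport principle. Section~\ref{sec:sampling} contains the trace identity and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:example} records a consequence for coherent systems.

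\subsection{Notation}

The group $G$ is always unimodular and lcsc. Its identity is $e$, and its Haar measure is written $m$, or $\mathrm{d}x$ in integrals. We fix a nonempty, relatively compact open set $V\subseteq G$. Inner products are linear in the first variable.

\section{Point sets and mass transport}\label{sec:covolumes}

In this section $\Lambda$ is relatively separated and $\mu$ is an invariant probability measure on $\hull$. The symbol $\E$ stands for integration in the variable $P$ against $\mu$.

\subsection{The hull}

The Chabauty--Fell topology makes the set $\mathcal{C}(G)$ of closed subsets of $G$ a compact metrizable space, on which $G$ acts continuously by left translation. By \cite[Proposition E.1.2]{BP92}, convergence $P_n\to P$ amounts to two conditions:
\begin{enumerate}[label=(C\arabic*)]
\item Every point of $P$ is a limit of points $x_n\in P_n$.
\item If points $x_n\in P_n$, chosen along a subsequence, converge in $G$, then their limit is in $P$.
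\end{enumerate}

A relatively compact set $W$ is covered by finitely many left translates of any identity neighborhood, so $\sup_y|\Lambda\cap yW|<\infty$. If $W$ is also open, then $P\mapsto|P\cap W|$ is lower semicontinuous by (C1). It is therefore Borel and bounded on $\hull$. By the monotone class theorem, $F\mapsto\E\sum_{x\in P}F(P,x)$ is integration against a $\sigma$-finite Borel measure on $\hull\times G$. This justifies our use of Fubini's theorem.

\subsection{Mass transport}\label{subsec:transport}

\begin{lemma}\label{lem:transport}
Let $w\colon\hull\times G\times G\to\C$ be a Borel function with $w(zP,zx,zy)=w(P,x,y)$ for all $z\in G$. If $w\ge0$, or if $\sup_{P,x}\int_G|w(P,x,y)|\dd y<\infty$, then
\[ \E\sum_{x\in P}w(P,x,e)=\frac1{m(V)}\,\E\sum_{x\in P\cap V}\int_Gw(P,x,y)\dd y. \]
\end{lemma}

\begin{proof}
Let $w\ge0$. For fixed $y$, invariance of $\mu$ lets us replace $P$ by $yP$, which gives
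\[ \E\sum_{x\in P}\mathbf{1}_V(x)\,w(P,x,y)=\E\sum_{x\in P}\mathbf{1}_V(yx)\,w(P,x,e). \]
Integrate over $y$, and note that $\int_G\mathbf{1}_V(yx)\dd y=m(V)$ by unimodularity. In the second case, apply this to the positive and negative parts of $\operatorname{Re}w$ and $\operatorname{Im}w$. For each of them the right-hand side is finite.
\end{proof}

The choice $w(P,x,y)=\varphi(y^{-1}x)$ shows that, for all Borel functions $\varphi\ge0$,
\begin{equation}\label{eq:intensity}
\E\sum_{x\in P}\varphi(x)=\rho\int_G\varphi(x)\dd x,\qquad\text{where }\rho=\frac{\E\,|P\cap V|}{m(V)}<\infty.
\end{equation}
Taking $\varphi=1$ gives $\rho>0$. Hence \eqref{eq:weil} holds, with $\covol_\mu(\Lambda)=1/\rho$.

\section{Sampling and interpolation via perturbed kernels}\label{sec:sampling}

Let $\Hi\neq\{0\}$ satisfy (a) and (b), and put $d=\|k_e\|^2=k_e(e)$. The operators $L_z$ are unitary on $\Hi$, and $(L_zf)(z)=f(e)$ because $\sigma(z,e)=1$. Hence $k_z=L_zk_e$. In particular $d>0$, and $|f(x)|^2\le d\|f\|^2$ for all $f\in\Hi$ and $x\in G$. Twisted translation is strongly continuous on $L^2(G)$, so $z\mapsto k_z$ is norm continuous. Consequently the functions in $\Hi$ are continuous, and
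\begin{equation}\label{eq:weak}
f_n(x_n)\to f(x)\quad\text{whenever $f_n\to f$ weakly in $\Hi$ and $x_n\to x$.}
\end{equation}

\subsection{Perturbed kernels}

Fix $t>0$; we omit it from the notation. For any $P\subseteq G$ set
\[ \|f\|_P^2=\|f\|^2+t\sum_{x\in P}|f(x)|^2,\qquad\Hi_P=\{f\in\Hi:\|f\|_P<\infty\}. \]
Since point evaluations are continuous, $f\mapsto(f,\sqrt t\,f|_P)$ identifies $\Hi_P$ with a closed subspace of $\Hi\oplus\ell^2(P)$. So $\Hi_P$ is a Hilbert space, with inner product $\langle\cdot,\cdot\rangle_P$ and reproducing kernels $K^P_x$. The diagonal of its kernel is
\begin{equation}\label{eq:extremal}
\kappa_P(x)=K_x^P(x)=\|K_x^P\|_P^2=\max\{|f(x)|^2:\|f\|_P\le1\}.
\end{equation}
The last expression shows that
\begin{equation}\label{eq:trivial}
0\le\kappa_P\le d\ \text{ on }G,\qquad t\kappa_P\le1\ \text{ on }P.
\end{equation}
The operator $L_z$ maps $\Hi_P$ unitarily onto $\Hi_{zP}$. It follows that $K^{zP}_{zx}=\overline{\sigma(z,x)}L_zK_x^P$, that is,
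\begin{equation}\label{eq:covariance}
K^{zP}_{zx}(zy)=\overline{\sigma(z,x)}\,\sigma(z,y)\,K_x^P(y).
\end{equation}
The same rule holds for $k_x=K_x^\emptyset$.

\begin{lemma}\label{lem:usc}
The function $(P,x)\mapsto\kappa_P(x)$ is upper semicontinuous on $\mathcal{C}(G)\times G$, and the function $(P,x,y)\mapsto K_x^P(y)$ is Borel.
\end{lemma}

\begin{proof}
For $c\in\C$ let
\[ q_c(P,x,y)=\|K_x^P+cK_y^P\|_P^2=\max\{|f(x)+\bar cf(y)|^2:\|f\|_P\le1\}. \]
We have $\kappa_P(x)=q_0(P,x,x)$, and $K_x^P(y)=\frac14\sum_{c^4=1}c\,q_c(P,x,y)$ by polarization. So it suffices to show that each set $\{q_c\ge s\}$ is closed.

Let $(P_n,x_n,y_n)$ lie in this set and converge to $(P,x,y)$. The corresponding maximizers $f_n$ lie in the unit ball of $\Hi$, so we may assume that they converge weakly to some $f$. By \eqref{eq:weak}, $|f(x)+\bar cf(y)|^2\ge s$. By (C1), finitely many distinct points $p_1,\dots,p_r\in P$ are limits of points of $P_n$, and these are distinct for large $n$. Hence \eqref{eq:weak} gives
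\[ \|f\|^2+t\sum_{j=1}^r|f(p_j)|^2\le\liminf_n\|f_n\|_{P_n}^2\le1. \]
Thus $\|f\|_P\le1$, and $q_c(P,x,y)\ge s$.
\end{proof}

\subsection{The trace identity}

The next result holds whether or not $\Lambda$ is a set of sampling or interpolation.

\begin{theorem}\label{thm:trace}
Let $\Lambda$ be relatively separated and let $\mu$ be an invariant probability measure on $\hull$. Then, for every $t>0$,
\begin{equation}\label{eq:trace}
d=\E\,\kappa_P(e)+\frac1{m(V)}\,\E\sum_{x\in P\cap V}t\kappa_P(x).
\end{equation}
\end{theorem}

\begin{proof}
Put
\[ w(P,x,y)=K_x^P(y)\,\overline{k_x(y)}=k_y(x)\,\overline{K_y^P(x)}. \]
This function is Borel by Lemma~\ref{lem:usc} and invariant by \eqref{eq:covariance}. Moreover $\int_G|w(P,x,y)|\dd y\le\|K_x^P\|_P\|k_x\|\le d$, so Lemma~\ref{lem:transport} applies to it. The reproducing property of $\Hi$ gives
\[ \int_Gw(P,x,y)\dd y=\langle K_x^P,k_x\rangle=\kappa_P(x). \]
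By \eqref{eq:intensity} with $\varphi=|k_e|^2$, we have $k_e\in\Hi_P$ for almost every $P$. For such $P$, the reproducing property of $\Hi_P$ gives
\[ d=k_e(e)=\langle k_e,K_e^P\rangle+t\sum_{x\in P}k_e(x)\overline{K_e^P(x)}=\kappa_P(e)+t\sum_{x\in P}w(P,x,e). \]
Integrating over $P$ and using Lemma~\ref{lem:transport}, we obtain \eqref{eq:trace}.
\end{proof}

\subsection{Necessary density conditions}

Sampling gives an upper bound for the first term in \eqref{eq:trace}, and interpolation gives a lower bound for the second.

\begin{proposition}\label{prop:sampling}
Assume \textup{(c)}, and let $\Lambda$ be a set of sampling. Then $\Lambda$ is relatively separated, and there is $a>0$ such that $\kappa_P(e)\le d/(1+ta)$ for all $t>0$ and $P\in\hull$.
\end{proposition}

\begin{proof}
The set $U=\{x:|k_e(x)|>d/2\}$ is an identity neighborhood, and the upper sampling bound for $k_y$ gives $(d/2)^2|\Lambda\cap yU|\le Bd$. So $\Lambda$ is relatively separated, and $N=\sup_y|\Lambda\cap yQ|$ is finite.

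Let $P_n\to P$, where the $P_n$ are translates of $\Lambda$, and let $f\in\Hi$. Write
\[ F_P(y)=\sum_{x\in P\cap yQ}|f(x)|^2,\qquad\text{so that}\qquad\int_GF_P(y)\dd y=m(Q)\sum_{x\in P}|f(x)|^2, \]
and likewise for $P_n$. With $\max\emptyset=0$, we have
\[ F_{P_n}(y)\le N\max_{x\in P_n\cap yQ}|f(x)|^2\le N\sup_{x\in yQ}|f(x)|^2. \]
The maximizing points lie in the compact set $yQ$, and by (C2) their cluster points lie in $P\cap yQ$. Hence $\limsup_nF_{P_n}(y)\le NF_P(y)$. By (c), the $F_{P_n}$ have a common integrable majorant, and by (b), each $P_n$ has lower sampling bound $A$. Fatou's lemma now yields
\[ A\|f\|^2\le\limsup_n\frac1{m(Q)}\int_GF_{P_n}(y)\dd y\le N\sum_{x\in P}|f(x)|^2. \]
With $a=A/N$ we get $\|f\|_P^2\ge(1+ta)\|f\|^2\ge(1+ta)|f(e)|^2/d$, and the claim follows from \eqref{eq:extremal}.
\end{proof}

\begin{proposition}\label{prop:interpolation}
Let $\Lambda$ be a set of interpolation. Then $\Lambda$ is relatively separated, and there is $M>0$ such that $\kappa_P(x)\ge1/(M^2+t)$ for all $t>0$, $P\in\hull$ and $x\in P$.
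\end{proposition}

\begin{proof}
The restriction map $\Hi_\Lambda\to\ell^2(\Lambda)$, taken with $t=1$, is bounded and onto. The open mapping theorem provides $M>0$ and functions $f_\lambda\in\Hi$ with
\begin{equation}\label{eq:lagrange}
\|f_\lambda\|\le M,\qquad f_\lambda(\lambda')=\delta_{\lambda,\lambda'},\qquad\lambda,\lambda'\in\Lambda.
\end{equation}
For $\lambda\ne\lambda'$, the function $L_{\lambda^{-1}}f_\lambda$ has modulus $1$ at $e$ and vanishes at $\lambda^{-1}\lambda'$. Hence $\|k_e-k_{\lambda^{-1}\lambda'}\|\ge1/M$. By continuity of $z\mapsto k_z$, there is an identity neighborhood $U$ such that $U^{-1}U$ contains no such element $\lambda^{-1}\lambda'$. Then $|\Lambda\cap yU|\le1$ for all $y$.

For every $t>0$ we have $\|f_\lambda\|_\Lambda^2\le M^2+t$, so \eqref{eq:extremal} gives the claimed bound for $P=\Lambda$. It extends to translates of $\Lambda$ by \eqref{eq:covariance}, and to their limits by (C1) and Lemma~\ref{lem:usc}.
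\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases we have seen that $\Lambda$ is relatively separated. If $\hull$ has no invariant probability measure, the inequalities hold by convention. Otherwise let $\mu$ be any such measure, and let $\rho=1/\covol_\mu(\Lambda)$ be as in \eqref{eq:intensity}.

(i) By \eqref{eq:trace}, \eqref{eq:trivial} and Proposition~\ref{prop:sampling},
\[ d\le\frac d{1+ta}+\rho. \]
Letting $t\to\infty$ gives $d\covol_\mu(\Lambda)\le1$. Now take the supremum over $\mu$.

(ii) By \eqref{eq:trace}, \eqref{eq:trivial} and Proposition~\ref{prop:interpolation},
\[ d\ge\frac t{M^2+t}\,\rho. \]
Letting $t\to\infty$ gives $d\covol_\mu(\Lambda)\ge1$. Now take the infimum over $\mu$.
\end{proof}

\section{Example: coherent systems}\label{sec:example}

Let $\pi$ be a strongly continuous $\sigma$-projective discrete series representation of $G$ on $\Hi_\pi$, with formal dimension $d_\pi$. Scale a nonzero vector $\eta\in\Hi_\pi$ so that $\|\eta\|^2=d_\pi$. By the orthogonality relations, $\xi\mapsto\langle\xi,\pi(\cdot)\eta\rangle$ maps $\Hi_\pi$ unitarily onto a space $\Hi$ satisfying (a) and (b). It sends $\pi(x)\eta$ to $k_x$, so $d=d_\pi$. Theorem~\ref{thm:main} therefore recovers the conditions for coherent frames and Riesz sequences in \cite[Theorem 4.1]{ER}.

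The proof of part (ii) used interpolation only through \eqref{eq:lagrange}. That condition says that $(k_\lambda)_{\lambda\in\Lambda}$ is \emph{uniformly minimal}, i.e., has a bounded biorthogonal system. We thus also obtain the following counterpart of \cite[Theorem 1.3(i)]{EV25}, in which $G$ need not be amenable.

\begin{corollary}
If $(\pi(\lambda)\eta)_{\lambda\in\Lambda}$ is uniformly minimal for some nonzero $\eta\in\Hi_\pi$, then $\Lambda$ is relatively separated and $d_\pi\covol_-(\Lambda)\ge1$.
\end{corollary}

\end{document}
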